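\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}%
{-3ex plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Reg}{\operatorname{Reg}}

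\title{Square-zero extensions as rings of operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction.}

Square-zero extensions of an algebra $R$ over a field by a bimodule
$M$ are classified by the group $\Ext^2(R,M)$, computed in the
category of bimodules. For rings, this category is too small: $\Z/p^2$
is a non-trivial square-zero extension of $\Z/p$, yet all
$\Z/p$-bimodules are projective. The remedy is to view $M$ as the
functor $\I(M):V \mapsto M \otimes_R V$ on finitely generated
projective $R$-modules, and to allow non-additive functors in the
middle of a four-term exact sequence
$$
0 \to \I(M) \to C_1 \to C_0 \to \I \to 0, \qquad \I = \I(R).
$$
Kaledin attaches such a sequence to every square-zero extension, and a
square-zero extension to every such sequence. His inversion theorem
\cite[Theorem 3.6]{ka} says that the two constructions are mutually
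inverse. In this paper we give a short proof of that theorem, for an
arbitrary ring and an arbitrary bimodule. It includes the fact that
both constructions are well-defined.

\medskip

That some bijection exists was known earlier. MacLane \cite{mcl}
classified square-zero extensions by the cohomology of an explicit
complex, and Jibladze and Pirashvili \cite{jp} identified this
cohomology with $\Ext$-groups of functors. A shorter route, outlined
in \cite[Subsection 2.8]{pi}, goes through the cohomology of
categories. One compares the $\Ext$-groups with Baues--Wirsching
cohomology by means of a bar resolution, turns $2$-cocycles into
linear extensions of the category of free modules \cite{bw}, and
proves that these linear extensions are additive categories
\cite[Proposition 3.4]{jp}.

Kaledin works with the sequence itself, and finds the ring among the
endomorphisms of a splitting of the underlying sequence of abelian
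groups. This takes three separate arguments. The splitting is built
from a symmetric cocycle. Its uniqueness comes from the vanishing of
an $\Ext^1$ and a difference construction for splittings. Elements of
$R$ are then lifted to endomorphisms by comparing a pullback of the
splitting with a pushforward.

\medskip

We replace all three arguments by one application of the Yoneda lemma.
The set $E(V) = V \times C_1(V)$ maps onto $C_0(V)$. Before giving it
any group structure, we consider the natural operations $E^n \to E$
that lift a linear form $r_1y_1 + \dots + r_ny_n$ on $C_0$. They form
a torsor over $\I(M)(R^n) = M^n$, and it follows that {\em an
operation is the same thing as the collection of its restrictions to
the coordinate axes}. Addition is then the one binary operation whose
restrictions are the identity. The group laws and the distributive law
hold because they hold on the axes, and the ring we want consists of
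the unary operations. We need no bar resolution, no cohomology of
categories, no cocycle identity and no computation of an $\Ext$-group.

Several ingredients are borrowed. The two maps and the set $V \times
C_1(V)$ are Kaledin's, and our last step is a condensed form of the
comparison that ends his proof. The principle that additivity comes
for free once maps are determined by their components goes back to
Eckmann and Hilton \cite{eh}; its use for extensions is due to
Jibladze and Pirashvili \cite{jp}. Our contribution is to apply this
principle to operations on Kaledin's set, where it yields the
splitting, its uniqueness and the ring at the same time. No result of
these papers is used in the proof.

\medskip

The paper is organized as follows. Section~\ref{ext.sec} contains the
definitions and the construction of a sequence from a ring.
Section~\ref{op.sec} introduces operations and produces a ring from a
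sequence; the key statement is Lemma~\ref{axes.le}. The inversion
theorem is proved in Section~\ref{inv.sec}.

\section{Two kinds of extensions.}\label{ext.sec}

\subsection{Functors.}

All rings are associative and unital. We fix a ring $R$ and an
$R$-bimodule $M$. The letter $V$ stands for a variable finitely
generated projective left $R$-module, and ``natural'' means natural in
$V$. A natural map is not assumed to be additive unless we say so.

For a ring $S$, let $\B(R,S)$ be the abelian category of functors $V
\mapsto F(V)$ with values in left $S$-modules such that $F(0)=0$, and
put $\B(R) = \B(R,R)$. The functors $\I(V) = V$ and $\I(M)(V) = M
\otimes_R V$ belong to $\B(R)$. We omit restriction of scalars from
the notation.

A tuple $v_1,\dots,v_n \in V$ defines a linear map $R^n \to V$. For a
set-valued functor $F$ and an element $t \in F(R^n)$, we write
$t(v_1,\dots,v_n) \in F(V)$ for the image of $t$ under this map. By
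the Yoneda lemma, every natural map $V^n \to F(V)$ has this form for a
unique $t$, namely its value on the standard basis
$\eps_1,\dots,\eps_n \in R^n$. For $F = \I(M)$, we have $F(R^n) =
M^n$, and $t = (m_1,\dots,m_n)$ gives the map
\begin{equation}\label{add.eq}
t(v_1,\dots,v_n) = m_1 \otimes v_1 + \dots + m_n \otimes v_n.
\end{equation}

\subsection{Extensions and splittings.}

A {\em square-zero extension} of $R$ by $M$ is a ring $R'$ with an
exact sequence of abelian groups
\begin{equation}\label{sq.eq}
0 \longrightarrow M \overset{i}{\longrightarrow} R'
\overset{q}{\longrightarrow} R \longrightarrow 0
\end{equation}
in which $q$ is a ring map, and
\begin{equation}\label{bimod.eq}
r'\,i(m) = i(q(r')m), \qquad i(m)\,r' = i(m\,q(r')), \qquad r' \in R',\
m \in M.
\end{equation}
We regard $M$ as an ideal in $R'$; its square is zero by
\eqref{bimod.eq}. Morphisms of square-zero extensions are ring maps
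that induce the identity on $M$ and $R$. They are all invertible, and
$\Sq(R,M)$ is the set of isomorphism classes.

An {\em elementary extension} $C$ is an exact sequence
\begin{equation}\label{el.eq}
0 \longrightarrow \I(M) \longrightarrow C_1
\overset{d}{\longrightarrow} C_0 \overset{a}{\longrightarrow} \I
\longrightarrow 0
\end{equation}
in $\B(R)$. We regard $\I(M)$ as a subfunctor of $C_1$. Morphisms of
elementary extensions are maps of sequences that are the identity at
both ends, and $\El(R,M)$ is the set of connected components of the
resulting category. This is the Yoneda group
$\Ext^2_{\B(R)}(\I,\I(M))$.

\begin{defn}[{\cite[Subsections 1.1, 3.3, 3.4]{ka}}]
An {\em additive splitting} of $C$ is an object $E \in \B(R,\Z)$ with
morphisms $c_1:C_1 \to E$ and $c_0:E \to C_0$ in $\B(R,\Z)$ such that
$c_0c_1 = d$ and the sequence
$$
0 \longrightarrow C_1 \overset{c_1}{\longrightarrow} E
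\overset{ac_0}{\longrightarrow} \I \longrightarrow 0
$$
is exact. An endomorphism $\theta$ of $E$ in $\B(R,\Z)$ is {\em
regular of type $r \in R$} if $c_0\theta = rc_0$ and $\theta c_1 =
c_1r$, where $r$ acts on $C_0$ and $C_1$ by left multiplication.
\end{defn}

Here the word ``additive'' refers to the abelian groups $E(V)$; the
functor $E$ itself need not be additive. The map $c_0$ is surjective,
since its image contains $d(C_1)$ and maps onto $\I$. Isomorphisms of
splittings are required to commute with $c_0$ and $c_1$.

Regular endomorphisms form a subring $\Reg(E) \subset \End(E)$. The
type of $\theta$ is unique, because $ac_0\theta = rac_0$ and $ac_0$
maps $E(R)$ onto $R$. It defines a ring map $q:\Reg(E) \to R$. Every
$m \in M$ gives a regular endomorphism $i(m)$ of type $0$,
\begin{equation}\label{i.eq}
i(m)(y) = c_1(m \otimes ac_0(y)),
\end{equation}
and \eqref{bimod.eq} is immediate from the definitions. Thus $\Reg(E)$
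will be a square-zero extension as soon as we know that \eqref{sq.eq}
is exact.

\subsection{From rings to sequences.}

Let $R'$ be a square-zero extension. Denote by $P(V)$ the free
$R'$-module on symbols $[v]$, $v \in V$, $v \neq 0$, and put
$[0]=0$. By the Yoneda lemma, $\Hom(P,F) = F(R)$ for any $F \in
\B(R,R')$, so $P$ is projective in $\B(R,R')$. Let $K$ be the kernel
of the surjection $P \to \I$, $[v] \mapsto v$. Since $M$ annihilates
$\I$, we have $MP \subset K$, and there is an exact sequence
\begin{equation}\label{cr.eq}
0 \longrightarrow MP/MK \longrightarrow K/MK \longrightarrow P/MP
\longrightarrow \I \longrightarrow 0
\end{equation}
in $\B(R)$. The modules $P(V)$ are free, so $MP \cong M \otimes_{R'}
P$, and $MP/MK \cong M \otimes_{R'} (P/K) = \I(M)$. Under this
isomorphism, the class of $m[v]$ corresponds to $m \otimes v$. Hence
\eqref{cr.eq} is an elementary extension. We denote it by $C(R')$, and
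obtain a map
$$
\Phi:\Sq(R,M) \to \El(R,M), \qquad R' \mapsto C(R').
$$

This is the map of \cite[Subsection 3.2]{ka}. There one applies $R
\otimes_{R'} -$ to a projective resolution of $\I$ in $\B(R,R')$,
truncates to degrees $0$ and $1$, and identifies $\Tor_1^{R'}(R,V)$
with $M \otimes_R V$ by the connecting map of \eqref{sq.eq}. Any two
resolutions are related by a chain map over $\I$, so we may take one
that starts with $P$. By right exactness, the truncation is then $K/MK
\to P/MP$, and the connecting map sends the class of $m[v]$ to $m
\otimes v$.

\section{Operations.}\label{op.sec}

\subsection{Restriction to the axes.}

Fix an elementary extension \eqref{el.eq}, and choose $s \in C_0(R)$
with $a(s) = 1$. Then $a(s(v)) = v$ for any $v \in V$, and $s(0) =
0$. Define a functor to sets and a natural map by
$$
E(V) = V \times C_1(V), \qquad \pi:E(V) \to C_0(V), \quad \pi(v,x) =
s(v) + dx.
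$$
We write $0$ for the point $(0,0)$. The group $C_1(V)$ acts on $E(V)$
by $(v,x) + x' = (v,x+x')$. Since \eqref{el.eq} is exact, $\pi$ is
surjective, and each of its fibers is a torsor over the subgroup
$\I(M)(V) \subset C_1(V)$.

\begin{defn}
An {\em operation of type} $(r_1,\dots,r_n) \in R^n$, $n \geq 1$, is a
natural map $\theta:E(V)^n \to E(V)$ such that
\begin{align}
\pi\theta(y_1,\dots,y_n) &= \textstyle\sum_j r_j\pi(y_j),\label{op.1}\\
\theta(y_1+x_1,\dots,y_n+x_n) &= \theta(y_1,\dots,y_n) +
\textstyle\sum_j r_jx_j\label{op.2}
\end{align}
for all $y_j \in E(V)$ and $x_j \in C_1(V)$. The set of such
operations is denoted by $\Op(r_1,\dots,r_n)$.
\end{defn}

Permuting the variables of an operation, or substituting operations
for them, clearly gives an operation, with the types combined as
linear forms. Since $E(0)$ is a point, naturality gives
$\theta(0,\dots,0) = 0$. The {\em restriction of $\theta$ to the
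$j$-th axis} is the operation
$$
\theta_j(y) = \theta(0,\dots,0,y,0,\dots,0)
$$
of type $r_j$, with $y$ in the $j$-th place.

\begin{lemma}\label{axes.le}
The set $\Op(r_1,\dots,r_n)$ is a torsor over $M^n$ (in particular, it
is not empty), where $(m_1,\dots,m_n)$ acts by adding $\sum_j m_j
\otimes a\pi(y_j)$ to $\theta(y_1,\dots,y_n)$. Restriction to the axes
is a bijection
$$
\Op(r_1,\dots,r_n) \cong \Op(r_1) \times \dots \times \Op(r_n).
$$
\end{lemma}

\begin{proof}
By the Yoneda lemma, the natural maps that satisfy \eqref{op.2} are
exactly the maps
$$
\theta((v_1,x_1),\dots,(v_n,x_n)) = t(v_1,\dots,v_n) +
\textstyle\sum_j r_jx_j
$$
with $t \in E(R^n)$, and $t$ is determined by $\theta$. Such a map
satisfies \eqref{op.1} if and only if $\pi(t) = \sum_j
r_js(\eps_j)$. So $\Op(r_1,\dots,r_n)$ is a fiber of $\pi:E(R^n) \to
C_0(R^n)$, that is, a torsor over $\I(M)(R^n) = M^n$. By
\eqref{add.eq}, the action is as stated. In particular,
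$(m_1,\dots,m_n)$ acts on the restriction $\theta_j$ through
$m_j$. Thus restriction to the axes is an equivariant map between two
$M^n$-torsors, and any such map is bijective.
\end{proof}

\subsection{Addition.}

By Lemma~\ref{axes.le}, there is exactly one operation $\mu$ of type
$(1,1)$ such that $\mu(y,0) = \mu(0,y) = y$.

\begin{prop}\label{spl.prop}
With the addition $\mu$ and the maps $c_1(x) = (0,x)$ and $c_0 = \pi$,
the functor $E$ is an additive splitting of $C$. Every additive
splitting of $C$ is isomorphic to it.
\end{prop}

\begin{proof}
We have
$$
\mu(y,y') = \mu(y',y), \qquad \mu(\mu(y,y'),y'') = \mu(y,\mu(y',y'')),
$$
because in each equation the two sides are operations of the same type
that restrict to the identity on every axis. So $E$ is a functor to
commutative monoids. The map $\pi$ is additive by \eqref{op.1}, and
\eqref{op.2} gives
\begin{equation}\label{tr.eq}
\mu(y,c_1(x)) = y + x.
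\end{equation}
Hence $c_1$ is additive, and it identifies the group $C_1(V)$ with the
kernel of the surjection $a\pi:E(V) \to V$. For any $y = (v,x)$, the
sum $\mu(y,(-v,0))$ lies in this kernel, so $y$ is invertible. Thus
$E(V)$ is an abelian group, and $E$ is an additive splitting.

Given another additive splitting $\langle E',c_0',c_1' \rangle$, lift
$s$ to $s' \in E'(R)$. The natural map $E \to E'$, $(v,x) \mapsto
s'(v) + c_1'(x)$, is bijective and commutes with the maps from $C_1$,
the maps to $C_0$ and the actions of $C_1$. It therefore turns the
addition of $E'$ into an operation of type $(1,1)$ on $E$ with neutral
element $0$. That operation must be $\mu$.
\end{proof}

\subsection{Unary operations.}

The same lemma now describes the regular endomorphisms of $E$.

\begin{prop}\label{reg.prop}
The regular endomorphisms of $E$ of type $r$ are exactly the
operations of type $r$. The ring $\Reg(E)$ is a square-zero extension
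of $R$ by $M$.
\end{prop}

\begin{proof}
Let $\theta \in \Op(r)$. The operations $\theta(\mu(y,y'))$ and
$\mu(\theta(y),\theta(y'))$ have type $(r,r)$ and restrict to $\theta$
on both axes. So they are equal, and $\theta$ is additive. For an
additive natural map, \eqref{op.1} says that $c_0\theta = rc_0$, and
by \eqref{tr.eq}, condition \eqref{op.2} says that $\theta c_1 =
c_1r$. This proves the first claim.

The fiber of $q:\Reg(E) \to R$ over $r$ is thus $\Op(r)$. By
Lemma~\ref{axes.le}, it is a torsor over $M$, and by \eqref{i.eq} and
\eqref{tr.eq}, an element $m \in M$ acts on it by adding $i(m)$. Hence
\eqref{sq.eq} is exact.
\end{proof}

By Propositions~\ref{spl.prop} and~\ref{reg.prop}, an elementary
extension $C$ determines a square-zero extension up to
isomorphism: the ring of regular endomorphisms of any of its additive
splittings. We denote it by $\Psi(C)$. This is the construction of
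\cite[Subsection 3.4]{ka}.

\begin{remark}
A unary operation is determined by its value on $(1,0) \in E(R)$, so
$\Psi(C)$ is the set of pairs $(r,e) \in R \times C_1(R)$ with $de = rs
- s(r)$. The ring operations are
\begin{align*}
(r,e)(r',e') &= (rr',\ re' + e(r')),\\
(r,e) + (r',e') &= (r+r',\ e + e' + c(r,r')),
\end{align*}
where $(\eps_1+\eps_2,c) \in E(R^2)$ is the element that represents
$\mu$. The element $c$ is the cocycle of \cite[Proposition
3.4]{ka}. That proposition is stated for sequences \eqref{el.eq} in
$\B(R,\Z)$, with $M$ only a right module. The proof of
Proposition~\ref{spl.prop} covers this case too, since it uses only
types with integer entries.
\end{remark}

\section{Inversion.}\label{inv.sec}

\subsection{Maps out of $C(R')$.}

The two constructions are linked by the following property.

\begin{lemma}\label{map.le}
Let $R'$ be a square-zero extension and $C$ an elementary
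extension. There exists a morphism $C(R') \to C$ if and only if $R'
\cong \Psi(C)$.
\end{lemma}

\begin{proof}
Let $P$ and $K$ be as in \eqref{cr.eq}. Since $M$ annihilates $C_0$
and $C_1$, a morphism $C(R') \to C$ amounts to a pair of morphisms
$g_0:P \to C_0$, $g_1:K \to C_1$ in $\B(R,R')$ such that
\begin{equation}\label{g.eq}
ag_0([v]) = v, \qquad dg_1 = g_0|_K, \qquad g_1(m[v]) = m \otimes v.
\end{equation}

Suppose that $R' \cong \Reg(E)$, with $E$ as in
Section~\ref{op.sec}. Then $E$ is an object of $\B(R,R')$, and $c_0$,
$c_1$ are $R'$-linear. Define $g:P \to E$ by $g([v]) = (v,0)$. This
map commutes with the projections to $\I$, so $g|_K = c_1g_1$ for a
unique $g_1:K \to C_1$. Put $g_0 = c_0g$. The first two conditions in
\eqref{g.eq} are clear, and the third is \eqref{i.eq}.

Conversely, given $g_0$ and $g_1$, form the pushout
$$
E' = (P \oplus C_1)/\{(k,-g_1(k)) \mid k \in K\}
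$$
in $\B(R,R')$. It is an extension of $\I$ by $C_1$, and the maps
$c_1(x) = (0,x)$, $c_0(p,x) = g_0(p) + dx$ make it an additive
splitting of $C$. Both maps are $R'$-linear, so multiplication by $r'
\in R'$ is a regular endomorphism of type $q(r')$. This gives a ring
map $R' \to \Reg(E')$ over $R$. Every element of $E'(V)$ has the form
$([v],x)$, and for $m \in M$ we have
$$
m \cdot ([v],x) = (m[v],0) = (0,g_1(m[v])) = c_1(m \otimes v).
$$
So $m$ acts as $i(m)$. Thus $R' \to \Reg(E')$ is a morphism of
square-zero extensions, and therefore an isomorphism.
\end{proof}

\subsection{The theorem.}

We can now prove \cite[Theorem 3.6]{ka}.

\begin{theorem}
For any ring $R$ and any $R$-bimodule $M$, the isomorphism class of
$\Psi(C)$ depends only on the class of $C$ in $\El(R,M)$, and the maps
$$
\Phi:\Sq(R,M) \to \El(R,M), \qquad \Psi:\El(R,M) \to \Sq(R,M)
$$
are mutually inverse bijections.
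\end{theorem}

\begin{proof}
By Lemma~\ref{map.le}, every elementary extension $C$ receives a
morphism $C(\Psi(C)) \to C$. Composing it with any morphism $C \to C'$
and applying the lemma again, we get $\Psi(C) \cong \Psi(C')$. So
$\Psi$ is constant on connected components. The morphism $C(\Psi(C))
\to C$ also shows that $\Phi \circ \Psi = \id$. Finally, the lemma
applied to the identity morphism of $C(R')$ gives $R' \cong
\Psi(C(R'))$, that is, $\Psi \circ \Phi = \id$.
\end{proof}

\begin{thebibliography}{BW}

\bibitem[BW]{bw} H.-J. Baues and G. Wirsching, {\em Cohomology of
small categories}, J. Pure Appl. Algebra {\bf 38} (1985), 187--211.

\bibitem[EH]{eh} B. Eckmann and P.J. Hilton, {\em Group-like
structures in general categories I. Multiplications and
comultiplications}, Math. Ann. {\bf 145} (1962), 227--255.

\bibitem[JP]{jp} M. Jibladze and T. Pirashvili, {\em Cohomology of
algebraic theories}, J. Algebra {\bf 137} (1991), 253--296.

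\bibitem[K]{ka} D. Kaledin, {\em Bokstein homomorphism as a universal
object}, arXiv:1510.06258.

\bibitem[M]{mcl} S. MacLane, {\em Homologie des anneaux et des
modules}, in Colloque de topologie alg\'ebrique, Louvain, 1956,
55--80.

\bibitem[P]{pi} T. Pirashvili, {\em Singular extensions and
triangulated categories}, arXiv:0709.3169.

\end{thebibliography}

\end{document}
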